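\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\title{Lebesgue Extensions of Convex and Quasiconvex Functions}
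\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Owari proved that a finite monotone convex function on $L^\infty$ with the Lebesgue property has a maximum extension with that property to a solid space of random variables. We remove monotonicity from this theorem, also for convex operators between Riesz spaces. We show that finiteness cannot be removed, so that Owari's question has a negative answer in the generality in which it was posed. More generally, we determine all Lebesgue extensions of an arbitrary extended-valued quasiconvex function: their domains are the solid subspaces of an explicit space that contain $L^\infty$ and avoid an explicit singular set. For law-invariant functions, and on purely atomic spaces, a maximum exists exactly when this set is empty. On separable atomless spaces we classify the families of domains that occur for convex functions.

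\medskip\noindent
\textbf{Key Words:} convex functions, quasiconvex functions, Lebesgue property, order continuity, uniform integrability, coanalytic sets, risk measures
\end{abstract}

\section{Introduction}

We study how far a dominated convergence theorem for a nonlinear functional can be carried beyond bounded random variables. Write $L^0$ for the space of finite random variables on a probability space $(\Omega,\mathcal F,\PP)$, identified when equal a.s. A \emph{solid space} is a linear subspace $\X\subset L^0$ that contains, along with $Y$, every $X$ with $|X|\le|Y|$. A function $\varphi:\X\to[-\infty,\infty]$ has the \emph{Lebesgue property}, or \emph{is Lebesgue}, if
\begin{equation}\label{eq:Leb}
|X_n|\le Y\in\X\ (\forall n),\quad X_n\to X\text{ a.s.}
\quad\Longrightarrow\quad \varphi(X_n)\to\varphi(X).
\end{equation}
``Monotone'' will mean increasing for the a.s.\ order. Owari asked the following.

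\begin{question}[{\cite[Question~1.1]{Ow14a}}]\label{q}
Let $\varphi_0:L^\infty\to(-\infty,\infty]$ be proper, monotone, convex and Lebesgue. Among its extensions to solid spaces that have the Lebesgue property, is there one that extends all the others?
\end{question}

His main theorem \cite[Theorem~3.5]{Ow14a} gives a positive answer when $\varphi_0$ is finite. In general the answer is negative.

\begin{example}\label{ex:first}
Define $\theta:\R^2\to[0,\infty]$ by
\begin{equation}\label{eq:theta}
\theta(a,b):=\frac{(a^+)^2}{-b}\ \text{ if }b<0,\qquad \theta(a,b):=\infty\ \text{ if }b\ge0.
\end{equation}
This function is convex, increasing in each variable, and continuous outside the half-line $\{a\le0,\ b=0\}$. Fix $W\in L^1\setminus L^\infty$ and put
\[
\varphi(X):=\theta\big(\E[(X-W)^+],\,\E[X-W]\big),\qquad X\in L^1.
\]
Then $\varphi$ is monotone and convex, and it is norm continuous at every point other than $W$. So it is Lebesgue on every solid subspace of $L^1$ that misses $W$, in particular on $L^\infty$.

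Choose $A\in\mathcal F$ such that $W$ is unbounded both on $A$ and on $A^c$. The integrable variables that are bounded on $A$ form a solid space missing $W$, and so do those bounded on $A^c$. A maximum extension of $\varphi|_{L^\infty}$ would be defined on the sum of these spaces, which is $L^1$. By truncation it would agree with $\varphi$ on $L^1\setminus\{W\}$. But $\varphi(W-t)=0$ and $\varphi(W+t)=\infty$ for all $t>0$, which contradicts \eqref{eq:Leb}.
\end{example}

We determine which hypotheses the theorem needs and what remains true without them. On the positive side, \emph{every finite convex function} on $L^\infty$ with the Lebesgue property has a maximum Lebesgue extension, given by explicit formulas. So does every uniformly continuous quasiconvex one (Theorem~\ref{thm:max}). The existence statement for convex functions holds even for operators between Riesz spaces (Theorem~\ref{thm:op}).

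Theorem~\ref{thm:max} comes from a description of all Lebesgue extensions of any quasiconvex $\varphi_0:L^\infty\to[-\infty,\infty]$. From the support functions of the level sets we construct a solid space $M$ and a \emph{singular set} $S\subset M$. The function extends to a solid space $\X\supset L^\infty$ if and only if $\X\subset M\setminus S$ (Theorem~\ref{thm:all}).

We then examine the obstruction $S$. Every possible effective domain other than $L^\infty$ carries a counterexample (Theorem~\ref{thm:finite}), so finiteness is the optimal hypothesis on the effective domain. In the law-invariant and the purely atomic cases, a maximum exists if and only if $S=\emptyset$ (Theorem~\ref{thm:dich}). Finally, on a separable atomless space we characterize the families of solid spaces that occur as the domains of the Lebesgue extensions of a convex function (Theorem~\ref{thm:class}). All of them occur already for monotone functions.

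\subsection{Motivation: Measures of Risk and Variability}

The functions treated in \cite{Ow14a} include convex risk measures, up to a change of sign. Several related functionals fall outside that class. Deviation measures and mean--variance criteria are not monotone. Cash-subadditive risk measures that express a preference for diversification need only be quasiconvex \cite{CMMM}. Indices of riskiness take the value $+\infty$, and conditional risk measures take random values. In each case the Lebesgue extensions tell us for which unbounded positions the value can be computed by dominated approximation. We return to such functionals in Section~\ref{sec:risk}.

\section{Preliminaries}

We give $L^0$ the topology of convergence in probability. By passing to subsequences, one may replace a.s.\ convergence in \eqref{eq:Leb} by convergence in probability. We write
\[
X^{[n]}:=(X\wedge n)\vee(-n),\qquad
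L^\infty_Y:=\{X\in L^0:\ |X|\le m(1+|Y|)\text{ for some }m\in\N\}.
\]
Thus $L^\infty_Y$ is the smallest solid space containing $Y$ and the constants. A function $\varphi$ is \emph{quasiconvex} if the sets $\{\varphi\le c\}$, $c\in\R$, are convex. It is \emph{proper} if it omits the value $-\infty$ and $\dom\varphi:=\{\varphi<\infty\}$ is nonempty.

\begin{definition}
Let $\varphi_0:L^\infty\to[-\infty,\infty]$ be Lebesgue. A \emph{Lebesgue extension} of $\varphi_0$ is a pair $(\varphi,\X)$, where $\X\supset L^\infty$ is a solid space and $\varphi:\X\to[-\infty,\infty]$ is Lebesgue with $\varphi|_{L^\infty}=\varphi_0$. We then call $\X$ a \emph{Lebesgue domain}. A Lebesgue extension is the \emph{maximum} one if it extends all the others. The union of all Lebesgue domains is denoted by $\D(\varphi_0)$.
\end{definition}

We require neither convexity nor monotonicity of the extension. By the next lemma, this agrees with the definition in \cite{Ow14a} for the functions considered there.

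\begin{lemma}\label{lem:basic}
Let $\varphi_0:L^\infty\to[-\infty,\infty]$ be Lebesgue.
\begin{enumerate}
\item Every Lebesgue extension satisfies $\varphi(X)=\lim_n\varphi_0(X^{[n]})$. It is monotone, quasiconvex, proper convex or finite convex whenever $\varphi_0$ is.
\item A solid space $\X\supset L^\infty$ is a Lebesgue domain if and only if $\X\subset\D(\varphi_0)$. Hence a maximum Lebesgue extension exists if and only if $\D(\varphi_0)$ is a linear space.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula is a case of \eqref{eq:Leb}. Approximating $X$ and $Y$ by $X\one_{A_n}$ and $Y\one_{A_n}$, with $A_n=\{|X|+|Y|\le n\}$, shows that monotonicity and quasiconvexity are inherited. If $\varphi_0$ is proper convex, the same approximation gives
\[
\varphi((1-t)X+tY)\le(1-t)a+tb\qquad(0\le t\le1)
\]
for all real $a>\varphi(X)$ and $b>\varphi(Y)$. If $\varphi(Y)=-\infty$ and $X\in\dom\varphi_0$, the left side is $-\infty$ for $t>0$, and $t\downarrow0$ gives $\varphi_0(X)=-\infty$, which is impossible. So $\varphi$ is proper convex. If $\varphi_0$ is also finite, then $2\varphi(X)\le\varphi_0(2X^{[n]})+\varphi(2(X-X^{[n]}))$, and the last term tends to $\varphi_0(0)$. Hence $\varphi(X)<\infty$.

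(2) If $\X\subset\D(\varphi_0)$, the formula in (1) defines a function on $\X$. It is Lebesgue, because a sequence dominated by $Y\in\X$ lies in any Lebesgue domain containing $Y$. The remaining assertions follow.
\end{proof}

\subsection{Quasiconvex Functions on $L^\infty$}

Let $\varphi_0$ be quasiconvex and Lebesgue on $L^\infty$. It is then norm continuous. Put $I:=\{c\in\R:\ c>\inf\varphi_0\}$ and, for $c\in I$,
\[
C_c:=\{X\in L^\infty:\ \varphi_0(X)\le c\},\qquad
\sigma_c(Z):=\sup_{X\in C_c}\E[XZ],\quad Z\in L^1.
\]
A convex subset of $L^\infty$ that is closed under bounded a.s.\ convergence is $\sigma(L^\infty,L^1)$-closed; see \cite[Proposition~1.1]{DO}. The Hahn--Banach theorem therefore gives
\begin{equation}\label{eq:HB}
C_c=\{X\in L^\infty:\ \E[XZ]\le\sigma_c(Z)\ \ \forall Z\in\dom\sigma_c\}.
\end{equation}
If $\varphi_0$ is proper convex, the Fenchel--Moreau theorem gives
\begin{equation}\label{eq:FM}
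\varphi_0(X)=\sup_{Z\in L^1}\big(\E[XZ]-\varphi_0^*(Z)\big),\qquad
\varphi_0^*(Z):=\sup_{X\in L^\infty}\big(\E[XZ]-\varphi_0(X)\big).
\end{equation}
We also use the Dunford--Pettis theorem: uniformly integrable sets are relatively weakly compact in $L^1$.

\subsection{Earlier Work and General Remarks}

The closest result is \cite[Theorem~3.5]{Ow14a}. Its proof builds an Orlicz-type space from the values of the function on positive variables and applies the extended Namioka--Klee theorem. Both steps use monotonicity. Liebrich and Svindland \cite{LS} study related model spaces for monotone convex risk measures defined by acceptance sets and security spaces. Gao and Xanthos \cite{GX} replace monotonicity in the Namioka--Klee theorem by boundedness from above on order intervals, but finite convex Lebesgue functions need not have that property (Example~\ref{ex:rad}). Extensions that preserve only lower semicontinuity are constructed in \cite{FiS,GLMX,RX}, under law invariance or dilatation monotonicity. Koch-Medina and Munari \cite{KM} obtain continuous extensions of risk measures to a prescribed space by closing the acceptance set.

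Several of our tools have precedents. The link between the Lebesgue property and uniform integrability of dual level sets is developed in \cite{JST,Ow14a,Ow14b}, and without monotonicity, on $L^\infty$ and dual Orlicz spaces, in \cite{DO}. Lemma~\ref{lem:M} adapts those arguments. The functions $\sigma_c$ are the usual dual objects for quasiconvex risk measures \cite{CMMM,DK}. Extension of quasiconvex functions through their level sets is studied in a topological setting in \cite{DV}. The singularity in Example~\ref{ex:first} was suggested by that of the Aumann--Serrano index \cite{AS} at the origin. For positive linear maps, maximal order continuous extensions are classical \cite{LM,GdP,KLW}.

\section{Statements of Main Results}

Whenever the objects defined below are used, the following is understood.

\begin{assumption}\label{as}
$\varphi_0:L^\infty\to[-\infty,\infty]$ is quasiconvex and Lebesgue.
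\end{assumption}

For $c\in I$ let $K_c:=\{Z\in L^1:\ \|Z\|_1\le1,\ \sigma_c(Z)\le1\}$, and put
\begin{equation}\label{eq:M}
M:=\big\{X\in L^0:\ \{XZ:Z\in K_c\}\text{ is uniformly integrable for every }c\in I\big\}.
\end{equation}
This is a solid space. Each $Z\in\dom\sigma_c$ is a positive multiple of an element of $K_c$, so $XZ\in L^1$ for $X\in M$. We may thus define
\begin{align*}
\widehat C_c&:=\{X\in M:\ \E[XZ]\le\sigma_c(Z)\ \ \forall Z\in\dom\sigma_c\},\\
\widehat U_c&:=\{X\in M:\ \E[XZ]<\sigma_c(Z)\ \ \forall Z\in\dom\sigma_c\setminus\{0\}\}.
\end{align*}
Both families increase with $c$. The candidate extension and the \emph{singular set} are
\begin{equation}\label{eq:S}
\hat\varphi(X):=\inf\{c\in I:\ X\in\widehat C_c\}\quad(X\in M),\qquad
S:=\bigcup_{c,d\in I,\ c<d}\big(\widehat C_c\setminus\widehat U_d\big),
\end{equation}
with $\inf\emptyset=\infty$. Rational $c,d$ suffice in the union. Geometrically, $S$ consists of the points at which the boundaries of two different level sets come into contact after passing from $L^\infty$ to $M$.

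\subsection{Existence of the Maximum and Description of All Extensions}

\begin{theorem}\label{thm:max}
Let $\varphi_0:L^\infty\to\R$ be Lebesgue. Suppose that it is convex, or that it is quasiconvex and uniformly continuous for $\|\cdot\|_\infty$. Then $(\hat\varphi,M)$ is the maximum Lebesgue extension of $\varphi_0$.

In the convex case $\hat\varphi$ is finite and convex. With the normalization $\varphi_0(0)=0$, one then has
\begin{gather}
M=\big\{X\in L^0:\ \{XZ:\varphi_0^*(Z)\le1\}\text{ is uniformly integrable}\big\},\label{eq:Mconv}\\
\hat\varphi(X)=\max_{Z\in\dom\varphi_0^*}\big(\E[XZ]-\varphi_0^*(Z)\big),\qquad X\in M.\label{eq:rep}
\end{gather}
\end{theorem}

For monotone convex $\varphi_0$, the maximum extension is that of \cite[Theorem~3.5]{Ow14a}. Compared with \cite[Theorem~3.8]{Ow14a}, formula \eqref{eq:Mconv} uses a single level set and does not presuppose that $X$ lies in an Orlicz heart. Theorem~\ref{thm:max} is deduced from the next result, and both are proved in Section~\ref{sec:M}.

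\begin{theorem}\label{thm:all}
Under Assumption~\ref{as}, a solid space $\X\supset L^\infty$ is a Lebesgue domain of $\varphi_0$ if and only if $\X\subset M\setminus S$. The extension is then $\hat\varphi|_\X$. In particular,
\begin{equation}\label{eq:D}
\D(\varphi_0)=\{Y\in L^0:\ L^\infty_Y\subset M\setminus S\}.
\end{equation}
\end{theorem}

\subsection{Optimality and the Singular Set}

The next two theorems are proved in Section~\ref{sec:sing}. The condition $L^\infty\ne L^0$ excludes only spaces consisting of finitely many atoms.

\begin{theorem}\label{thm:finite}
Suppose $L^\infty\ne L^0$. Let $\varphi_0$ be proper, convex and Lebesgue, with $\dom\varphi_0\ne L^\infty$. Then there is a convex Lebesgue function $\psi_0:L^\infty\to[0,\infty]$ with $\dom\psi_0=\dom\varphi_0$ that has no maximum Lebesgue extension. It can be chosen monotone if $\varphi_0$ is monotone.
\end{theorem}

The bounded quasiconvex function $\arctan\psi_0$ has the same Lebesgue domains as $\psi_0$. So uniform continuity cannot be omitted from the quasiconvex case of Theorem~\ref{thm:max}, even for monotone functions.

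A function is \emph{law-invariant} if its value at $X$ depends only on the law of $X$.

\begin{theorem}\label{thm:dich}
Let Assumption~\ref{as} hold. Suppose that $\PP$ is purely atomic, or that $\PP$ is atomless and $\varphi_0$ is law-invariant. Then $M=\D(\varphi_0)+\D(\varphi_0)$. Consequently, a maximum Lebesgue extension exists if and only if $S=\emptyset$, and it is then $(\hat\varphi,M)$.
\end{theorem}

\subsection{Classification of the Domains}

By Lemma~\ref{lem:basic}, the set $\D(\varphi_0)$ encodes the family of all Lebesgue domains. We now determine which sets occur. If $L^1$ is separable, then $L^0$ is a Polish space. A subset of a Polish space is \emph{analytic} if it is empty or a continuous image of $\N^\N$, and \emph{coanalytic} if its complement is analytic. Borel sets are analytic, and so are continuous images and preimages of analytic sets \cite[Section~14]{Ke}.

\begin{theorem}\label{thm:class}
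Suppose that $\PP$ is atomless and $L^1$ is separable. For $\D\subset L^0$, the following are equivalent:
\begin{enumerate}
\item $\D=\D(\varphi_0)$ for a proper convex Lebesgue function $\varphi_0$ on $L^\infty$;
\item $\D=\D(\varphi_0)$ for a monotone convex Lebesgue function $\varphi_0:L^\infty\to[0,\infty]$ with $\varphi_0(0)=0$;
\item $\D$ has the following three properties:
\begin{enumerate}
\item[(a)] $0\in\D$, and $L^\infty_Y\subset\D$ for every $Y\in\D$;
\item[(b)] $\D$ is coanalytic in $L^0$;
\item[(c)] there is a finite measure $Q\ll\PP$, possibly zero, such that all elements of $\D$ are $Q$-integrable and $\D$ is stable under modification on $Q$-null sets.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:class}. Taking $Q=\PP$ gives the following.

\begin{corollary}\label{cor:class}
On such a probability space, a solid space $\X$ with $L^\infty\subset\X\subset L^1$ is the domain of the maximum Lebesgue extension of some proper monotone convex function if and only if $\X$ is coanalytic in $L^0$.
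\end{corollary}

\begin{remark}
The corollary applies to $L^\infty$ and to all Orlicz spaces, which are countable unions of closed subsets of $L^0$ by Fatou's lemma. Thus some monotone convex Lebesgue functions on $L^\infty$ cannot be extended at all. The one constructed in Section~\ref{sec:class} has $L^1\subset M$, so the conclusion of Theorem~\ref{thm:dich} fails in general on atomless spaces.

One can also prescribe any finite number $n$ of maximal extensions. Partition $\Omega$ into nonnull sets $B_1,\dots,B_n$, and let $\D$ be the union of the spaces $\{X\in L^1:X\text{ is bounded off }B_i\}$. A linear space contained in this union is contained in one of its $n$ members.
\end{remark}

\subsection{Convex Operators}

For the terminology of Riesz spaces see \cite{AB}. A net $(x_\alpha)$ in a Riesz space $E$ \emph{converges in order} to $x$ if there is a downward directed set $D\subset E$ with infimum $0$ such that, for each $d\in D$, eventually $|x_\alpha-x|\le d$. A map is \emph{order continuous} if it preserves this convergence. For real functions on a solid subspace of $L^0$, this is the Lebesgue property, because order convergent nets are eventually dominated and converge in probability.

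\begin{theorem}\label{thm:op}
Let $E_0$ be an order dense ideal of an Archimedean Riesz space $L$, let $G$ be a Dedekind complete Riesz space, and let $T:E_0\to G$ be convex and order continuous. Then there is a largest ideal $\widehat E\supset E_0$ of $L$ on which $T$ has an order continuous $G$-valued extension. This extension is convex, and it extends every order continuous $G$-valued extension of $T$ to an ideal of $L$.
\end{theorem}

The proof, in Section~\ref{sec:op}, uses no duality and is independent of the other sections.

\section{Analysis of the Space $M$ and Proofs of Theorems~\ref{thm:max} and~\ref{thm:all}}\label{sec:M}

\subsection{Seminorms and Gauges}

For $c\in I$ and $X\in L^0$ put $p_c(X):=\sup_{Z\in K_c}\E|XZ|\in[0,\infty]$. Then $p_c\le\|\cdot\|_\infty$. The set $\{XZ:Z\in K_c\}$ is uniformly integrable if and only if
\begin{equation}\label{eq:ui}
p_c(X\one_{A_n})\to0\quad\text{whenever }\PP(A_n)\to0.
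\end{equation}
Indeed, its boundedness in $L^1$ follows from \eqref{eq:ui} and $p_c(X)\le n+p_c(X\one_{\{|X|>n\}})$.

\begin{lemma}\label{lem:M}\mbox{}
\begin{enumerate}
\item Every Lebesgue domain is contained in $M$. In particular $L^\infty\subset M$, and each $K_c$ is uniformly integrable.
\item If $|X_n|\le Y\in M$ and $X_n\to0$ in probability, then $p_c(X_n)\to0$ for all $c\in I$.
\item $X\in M$ if and only if $p_c(X-X^{[n]})\to0$ for all $c\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\varphi,\X)$ be a Lebesgue extension, $X\in\X$ and $c\in I$. Suppose \eqref{eq:ui} fails. By monotone convergence there are $\varepsilon>0$, sets $A_n$ with $\PP(A_n)\to0$, elements $Z_n\in K_c$ and integers $k_n$ such that $\E[(|X|\wedge k_n)\one_{A_n}|Z_n|]>\varepsilon$. Choose $X_0\in L^\infty$ with $\varphi_0(X_0)<c$, and put
\[
Y_n:=\varepsilon^{-1}(1+\|X_0\|_\infty)\,\sgn(Z_n)\,(|X|\wedge k_n)\one_{A_n}\in L^\infty.
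\]
These variables are dominated in $\X$ and tend to $0$ in probability. Hence $X_0+Y_n\in C_c$ for large $n$. But $\E[(X_0+Y_n)Z_n]>1\ge\sigma_c(Z_n)$, a contradiction.

(2) Use $p_c(X_n)\le\varepsilon+p_c(Y\one_{\{|X_n|>\varepsilon\}})$ and \eqref{eq:ui}.

(3) Necessity follows from (2). Sufficiency follows from $p_c(X\one_A)\le p_c(X-X^{[n]})+np_c(\one_A)$ and $1\in M$.
\end{proof}

Given $c\in I$, fix a \emph{base point} $X_0\in L^\infty$ with $\varphi_0(X_0)<c$, and define
\[
\Gamma_c:=\{Z\in L^1:\ \sigma_c(Z)-\E[X_0Z]\le1\},\qquad
\gamma_c(X):=\sup_{Z\in\Gamma_c}\E[(X-X_0)Z],\quad X\in M.
\]
Then $\gamma_c\ge0$, and
\begin{equation}\label{eq:hom}
\gamma_c(X_0+t(X-X_0))=t\gamma_c(X),\qquad t>0.
\end{equation}

\begin{lemma}\label{lem:gauge}
There is $a>0$ such that $\Gamma_c\subset aK_c$. Moreover:
\begin{enumerate}
\item $\Gamma_c$ is weakly compact, and $Z\mapsto\E[XZ]$ is weakly continuous on $\Gamma_c$ for each $X\in M$;
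\item $\gamma_c$ is finite and Lebesgue on $M$, and $|\gamma_c(X)-\gamma_c(Y)|\le ap_c(X-Y)$;
\item $\widehat C_c=\{\gamma_c\le1\}$, $\widehat U_c=\{\gamma_c<1\}$, and $\widehat C_c\cap L^\infty=C_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By norm continuity, $C_c$ contains a ball of some radius $\delta>0$ around $X_0$. Hence $\tau(Z):=\sigma_c(Z)-\E[X_0Z]\ge\delta\|Z\|_1$. For $Z\in\Gamma_c$ this gives $\|Z\|_1\le1/\delta$ and $\sigma_c(Z)\le1+\|X_0\|_\infty/\delta$, so $\Gamma_c\subset aK_c$ for some $a$.

The set $\Gamma_c$ is weakly closed and uniformly integrable, hence weakly compact. On it, $\E[XZ]$ is the uniform limit of $\E[X^{[n]}Z]$ by Lemma~\ref{lem:M}(3). This proves (1). Assertion (2) follows from $\Gamma_c\subset aK_c$ and Lemma~\ref{lem:M}(2).

For $0\ne Z\in\dom\sigma_c$ we have $\tau(Z)>0$ and $Z/\tau(Z)\in\Gamma_c$, so $\E[(X-X_0)Z]\le\gamma_c(X)\tau(Z)$. Thus $\{\gamma_c\le1\}\subset\widehat C_c$ and $\{\gamma_c<1\}\subset\widehat U_c$. Conversely, by (1) the supremum $\gamma_c(X)$ is attained at some $Z\in\Gamma_c$. If $Z=0$, it equals $0$. Otherwise $\gamma_c(X)\le\tau(Z)\le1$ for $X\in\widehat C_c$, and the first inequality is strict for $X\in\widehat U_c$. The last identity in (3) is \eqref{eq:HB}.
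\end{proof}

\begin{lemma}\label{lem:conv}
If $\varphi_0$ is proper convex and $c<d$ belong to $I$, then $K_d\subset K_c\subset bK_d$ for some $b>0$.
\end{lemma}

\begin{proof}
The first inclusion follows from $\sigma_c\le\sigma_d$. Take $X_0$ with $\varphi_0(X_0)<c$ and $t\in(0,1)$ with $(1-t)\varphi_0(X_0)+td\le c$. Then $(1-t)X_0+tC_d\subset C_c$, so $t\sigma_d(Z)\le\sigma_c(Z)+\|X_0\|_\infty\|Z\|_1$. We may take $b=(1+\|X_0\|_\infty)/t$.
\end{proof}

\subsection{Proofs of the Two Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:gauge}(3), $\hat\varphi=\varphi_0$ on $L^\infty$. Let $\X\subset M\setminus S$, and let $X_n\to X$ a.s.\ be dominated in $\X$.

If $c$ is real and $\liminf_n\hat\varphi(X_n)<c$, then $c\in I$ and $\gamma_c(X_n)\le1$ for infinitely many $n$. Hence $\gamma_c(X)\le1$ and $\hat\varphi(X)\le c$. If $c,d$ are real and $\hat\varphi(X)<c<d$, then $X\in\widehat C_c$. As $X\notin S$, we get $\gamma_d(X)<1$. Hence $\gamma_d(X_n)<1$ and $\hat\varphi(X_n)\le d$ for large $n$. Together these show that $\hat\varphi(X_n)\to\hat\varphi(X)$.

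Conversely, let $(\varphi,\X)$ be a Lebesgue extension. Then $\X\subset M$ by Lemma~\ref{lem:M}. Suppose that $X\in\X$ lies in $\widehat C_c\setminus\widehat U_d$ with $c<d$. Use the same base point $X_0$ for both levels, and put $X_t:=X_0+t(X-X_0)\in\X$.

For $0<t<1$, \eqref{eq:hom} gives $\gamma_c(X_t)<1$. Hence $X_t^{[n]}\in C_c$ for large $n$, and $\varphi(X_t)\le c$. For $t>1$ it gives $\gamma_d(X_t)>1$. Hence $X_t^{[n]}\notin C_d$ for large $n$, and $\varphi(X_t)\ge d$. This is impossible, since $t\mapsto\varphi(X_t)$ is continuous by \eqref{eq:Leb}. So $\X\cap S=\emptyset$, and $\varphi=\hat\varphi|_\X$ by the first part and Lemma~\ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
\textbf{Step 1: $S=\emptyset$.} Suppose $X\in\widehat C_c\setminus\widehat U_d$ with $c<d$. Then some nonzero $Z\in\dom\sigma_d$ satisfies $\sigma_d(Z)\le\E[XZ]\le\sigma_c(Z)$. Hence
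\begin{equation}\label{eq:touch}
\sigma_c(Z)=\sigma_d(Z)<\infty.
\end{equation}
If $\varphi_0$ is uniformly continuous, $C_d$ contains a $\delta$-neighborhood of $C_c$ for some $\delta>0$. Then $\sigma_d(Z)\ge\sigma_c(Z)+\delta\|Z\|_1$, contrary to \eqref{eq:touch}.

If $\varphi_0$ is convex, let $e>d$ and write $d=(1-t)c+te$. From $(1-t)C_c+tC_e\subset C_d$ and \eqref{eq:touch} we get $\sigma_e(Z)\le\sigma_c(Z)$. The sets $C_e$ cover $L^\infty$, so $Y\mapsto\E[YZ]$ is bounded above on $L^\infty$. This forces $Z=0$, again a contradiction.

By Theorem~\ref{thm:all}, $(\hat\varphi,M)$ is the maximum Lebesgue extension. From now on let $\varphi_0$ be convex. Then $\hat\varphi$ is finite and convex by Lemma~\ref{lem:basic}. Assume $\varphi_0(0)=0$.

\smallskip\noindent
\textbf{Step 2: proof of \eqref{eq:Mconv}.} For $b>0$ put $\Lambda_b:=\{\varphi_0^*\le b\}$. Take the base point $0$ for the level $1$. Since $\sigma_1\le1+\varphi_0^*$, we have $\Lambda_b\subset(1+b)\Gamma_1$. By Lemma~\ref{lem:gauge}, this proves ``$\subset$'' in \eqref{eq:Mconv} and shows that the weakly closed set $\Lambda_b$ is weakly compact. By \eqref{eq:FM}, $\inf\varphi_0^*=0$, and the infimum is therefore attained at some $Z_0$.

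Put $q(X):=\sup_{Z\in\Lambda_1}\E|XZ|$. For $Z\in\dom\varphi_0^*$ and $b=1+\varphi_0^*(Z)$, convexity gives $Z':=Z_0+(Z-Z_0)/b\in\Lambda_1$. Since $Z=bZ'-(b-1)Z_0$,
\[
\E|XZ|\le(1+2\varphi_0^*(Z))\,q(X).
\]
By \eqref{eq:FM}, every $X\in L^\infty$ with $q(X)\le1/2$ thus belongs to $C_1$. Applying this to $|X|\sgn(Z)$ with $Z\in K_1$ gives $p_1(X)\le1$. So $p_1\le2q$ on $L^\infty$, and on $L^0$ by monotone convergence. If $\{XZ:Z\in\Lambda_1\}$ is uniformly integrable, then $q(X-X^{[n]})\to0$. Lemmas~\ref{lem:conv} and~\ref{lem:M}(3) now give $X\in M$.

\smallskip\noindent
\textbf{Step 3: proof of \eqref{eq:rep}.} Let $X\in M$ and $Z\in\dom\varphi_0^*$. Letting $n\to\infty$ in $\E[X^{[n]}Z]-\varphi_0^*(Z)\le\varphi_0(X^{[n]})$ gives $\E[XZ]-\varphi_0^*(Z)\le\hat\varphi(X)$. Next choose $Z_n$ with
\[
\E[X^{[n]}Z_n]-\varphi_0^*(Z_n)\ge\varphi_0(X^{[n]})-1/n.
\]
Together with $2\E[X^{[n]}Z_n]\le\varphi_0(2X^{[n]})+\varphi_0^*(Z_n)$, this yields
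\[
\varphi_0^*(Z_n)\le\varphi_0(2X^{[n]})-2\varphi_0(X^{[n]})+2/n.
\]
The right side converges in $\R$, so all $Z_n$ lie in one set $\Lambda_b$. Hence $\E[(X-X^{[n]})Z_n]\to0$, and $\E[XZ_n]-\varphi_0^*(Z_n)\to\hat\varphi(X)$. By Lemma~\ref{lem:gauge}(1), $Z\mapsto\E[XZ]-\varphi_0^*(Z)$ is weakly upper semicontinuous on the weakly compact set $\Lambda_b$. So it attains the value $\hat\varphi(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:finite} and~\ref{thm:dich}}\label{sec:sing}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
After a translation by an element of $L^\infty$, we may assume $0\in U:=\dom\varphi_0$. The set $U$ is convex and norm open. So its Minkowski functional $\mu(X):=\inf\{t>0:X/t\in U\}$ is sublinear, and $U=\{\mu<1\}$. It is not identically zero, and it is monotone if $\varphi_0$ is.

Fix a real $c>\varphi_0(0)$ and the base point $0$. Since $C_c\subset U$, Lemma~\ref{lem:gauge} gives $\mu\le\gamma_c\le ap_c$ on $L^\infty$. Hence $|\mu(X)-\mu(Y)|\le ap_c(X-Y)$. By Lemma~\ref{lem:M}, the formula $\mu(X):=\lim_n\mu(X^{[n]})$ extends $\mu$ to a sublinear Lebesgue function on $M$ with the same bound. The extension is monotone if $\varphi_0$ is.

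As $L^\infty\ne L^0$, there is a sequence of disjoint nonnull sets $B_n$. Passing to a subsequence and using \eqref{eq:ui} with $X=1$, we may assume
\[
\sum_nn\big(\PP(B_n)+ap_c(\one_{B_n})\big)\le1.
\]
Put $V_1:=\sum_{n\text{ odd}}n\one_{B_n}$ and $V_2:=\sum_{n\text{ even}}n\one_{B_n}$. Both belong to $M\cap L^1$, by Lemmas~\ref{lem:M}(3) and~\ref{lem:conv}. Choose $X_1\in L^\infty$ with $\mu(X_1)=2$. Then $\lambda:=\mu(X_1-V_1-V_2)\ge1$, and $W:=(X_1-V_1-V_2)/\lambda$ satisfies $\mu(W)=1$. With $\theta$ as in \eqref{eq:theta}, define
\[
\psi(X):=\theta\big(\E[(X-W)^+],\ \mu(X)-1\big),\qquad X\in M\cap L^1,
\]
and $\psi_0:=\psi|_{L^\infty}$. Then $\psi_0$ is convex, $\dom\psi_0=U$, and $\psi_0$ is monotone if $\varphi_0$ is.

The argument of $\theta$ can be a point of discontinuity only if $X\le W$. No element of $L^\infty_{V_1}$ satisfies this inequality, because it is bounded on $\{V_2>0\}$, where $W$ is unbounded below. So $\psi$ is Lebesgue on $L^\infty_{V_1}$, and likewise on $L^\infty_{V_2}$.

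The domain of a maximum Lebesgue extension $\tilde\psi$ of $\psi_0$ would therefore contain $W$. For positive $t\ne1$ we have $\mu(tW)-1\ne0$, so truncation gives $\tilde\psi(tW)=\psi(tW)$. This value is $(1-t)\E[W^-]^2$ for $t<1$ and $\infty$ for $t>1$, contradicting continuity at $t=1$.
\end{proof}

Theorem~\ref{thm:dich} rests on the following compactness argument.

\begin{lemma}\label{lem:gap}
Assume the hypotheses of Theorem~\ref{thm:dich}. Let $Y\in M$, let $c<d$ belong to $I$, and let $m,k\in\N$. Then there is an integer $l>k$ such that no $X\in\widehat C_c\setminus\widehat U_d$ satisfies
\[
|X|\le m\big(1+k+|Y|\one_{\{|Y|>l\}}\big).
\]
\end{lemma}

\begin{proof}
Take a base point $X_0$ with $\varphi_0(X_0)<c$ for both levels. In the law-invariant case it can be chosen constant. Indeed, averages of independent copies of $X_0$ converge boundedly and a.s.\ to $\E[X_0]$, so quasiconvexity and \eqref{eq:Leb} give $\varphi_0(\E[X_0])\le\varphi_0(X_0)$. With a constant base point, $\gamma_c$ is law-invariant on $L^\infty$, because for $t>0$ the inequality $\gamma_c(X)\le t$ means $X_0+(X-X_0)/t\in C_c$. The same holds for $\gamma_d$.

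Suppose that for every $l>k$ some $X_l\in\widehat C_c\setminus\widehat U_d$ satisfies the stated bound. Put $\xi_l:=X_l^{[m(1+k)]}$. Then $|X_l-\xi_l|\le m|Y|\one_{\{|Y|>l\}}$, so Lemmas~\ref{lem:M}(2) and~\ref{lem:gauge} give
\[
\limsup_l\gamma_c(\xi_l)\le1\le\liminf_l\gamma_d(\xi_l).
\]
The sequence $(\xi_l)$ is uniformly bounded. In the purely atomic case, a subsequence converges a.s. In the law-invariant case, a subsequence converges in law. We then replace its terms by their quantile functions evaluated at one uniform random variable, which makes it converge a.s.\ and leaves $\gamma_c$ and $\gamma_d$ unchanged.

In both cases the limit $\xi\in L^\infty$ satisfies $\gamma_c(\xi)\le1\le\gamma_d(\xi)$, so $\xi\in S$. This contradicts Theorem~\ref{thm:all} applied to the Lebesgue domain $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
If $I=\emptyset$, then $\varphi_0\equiv\infty$ and the assertion is trivial. Otherwise fix $Y\in M$. List the triples $(c,d,m)$, with rational $c<d$ in $I$ and $m\in\N$, in a sequence $(c_j,d_j,m_j)_{j\ge1}$ in which each occurs for an odd and for an even index. Put $k_1=1$, and let $k_{j+1}$ be the integer given by Lemma~\ref{lem:gap} for $c_j,d_j,m_j,k_j$. Set
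\[
A:=\bigcup_{j\text{ even}}\{k_j<|Y|\le k_{j+1}\}.
\]
For odd $j$ we have $|Y|\one_A\le k_j+|Y|\one_{\{|Y|>k_{j+1}\}}$. Hence no element of $\widehat C_{c_j}\setminus\widehat U_{d_j}$ is bounded in modulus by $m_j(1+|Y|\one_A)$. It follows that $L^\infty_{Y\one_A}\cap S=\emptyset$, so $Y\one_A\in\D(\varphi_0)$ by \eqref{eq:D}. The even indices give $Y\one_{A^c}\in\D(\varphi_0)$ in the same way. Thus $M=\D(\varphi_0)+\D(\varphi_0)$.

If a maximum exists, $\D(\varphi_0)$ is linear, so it equals $M$, and $S=\emptyset$. The converse follows from Theorem~\ref{thm:all}.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

\subsection{Prescribing the Singularities}

Let $\ell(x):=2x+\sqrt{1+x^2}-1$. Then $\ell(0)=0$, $1<\ell'<3$ and $\ell''>0$. Put $g(X):=\E[\ell(X)]$ for $X\in L^1$. The next result holds on any probability space.

\begin{proposition}\label{prop:F}
Let $F\subset\{W\in L^1\setminus L^\infty:\ g(W)=0\}$ be nonempty and closed in $L^0$. Define
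\[
h(X):=\sup_{W\in F}\E[\ell'(W)(X-W)],\qquad \varphi(X):=\theta(g(X),h(X)),\qquad X\in L^1.
\]
Then $\varphi_0:=\varphi|_{L^\infty}$ is monotone, convex and Lebesgue, with $\varphi_0(0)=0$ and $L^1\subset M$. Its Lebesgue domains are exactly the solid spaces $\X$ with $L^\infty\subset\X\subset L^1\setminus F$.
\end{proposition}

\begin{proof}
Put $\Delta(x,w):=\ell(x)-\ell(w)-\ell'(w)(x-w)\ge0$. Since $g$ vanishes on $F$,
\[
g(X)-h(X)=\inf_{W\in F}\E[\Delta(X,W)]\ge0.
\]
So $h$ is finite. Both $g$ and $h$ are convex and $3$-Lipschitz on $L^1$. Each of them increases by at least $\E[Y]$ when $Y\ge0$ is added to its argument. In particular, $\varphi$ is monotone and convex.

We claim that
\begin{equation}\label{eq:contact}
g(X)=h(X)\iff X\in F.
\end{equation}
The implication ``$\Leftarrow$'' is clear. For the converse we use strict convexity in a standard way (cf.\ \cite{Vi}). If $g(X)=h(X)$, there are $W_n\in F$ with $\Delta(X,W_n)\to0$ in $L^1$, and a.s.\ along a subsequence. Since $\partial_w\Delta(x,w)=\ell''(w)(w-x)$, the function $\Delta(x,\cdot)$ is strictly decreasing to the left of its zero $x$ and strictly increasing to the right. Hence $W_n\to X$ a.s.\ along the subsequence, and $X\in F$.

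The pair $(g(X),h(X))$ is a point of discontinuity of $\theta$ only if $g(X)\le0=h(X)$. As $h\le g$, this forces $X\in F$ by \eqref{eq:contact}. So $\varphi$ is norm continuous at every point of $L^1\setminus F$, and it is Lebesgue on every solid space contained in that set.

Since $0\notin F$, we have $h(0)<g(0)=0$, so $\varphi(0)=0$ and $I=(0,\infty)$. By continuity at $0$, each $C_c$ contains $\{X\in L^\infty:\|X\|_1\le\delta\}$ for some $\delta>0$. Hence $K_c$ is bounded in $L^\infty$, and $L^1\subset M$.

Finally, let $(\psi,\X)$ be a Lebesgue extension of $\varphi_0$. If $0\le Y\in\X\setminus L^1$, then $h((tY)\wedge n)\to\infty$ for each $t>0$. So $\psi(tY)=\infty$ for all $t>0$, which contradicts $\psi(tY)\to0$ as $t\downarrow0$. Thus $\X\subset L^1$, and $\psi=\varphi$ on $\X\setminus F$ by truncation. Suppose $W\in\X\cap F$. For $t>0$, both $g$ and $h$ are negative at $W-t$ and positive at $W+t$. Hence $W\pm t\notin F$, $\psi(W-t)=0$ and $\psi(W+t)=\infty$. This contradicts \eqref{eq:Leb}.
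\end{proof}

\subsection{Encoding an Analytic Set}

The space $L^\infty_Y$ does not depend on the sign of $Y$. We use this freedom to replace an analytic set by a closed one.

\begin{lemma}\label{lem:code}
Suppose that $\PP$ is atomless, and let $f:\N^\N\to L^1$ be norm continuous. Then there are $W_\alpha\in L^1$, $\alpha\in\N^\N$, such that $g(W_\alpha)=0$, $L^\infty_{W_\alpha}=L^\infty_{f(\alpha)}$, and $\{W_\alpha:\alpha\in\N^\N\}$ is closed in $L^0$.
\end{lemma}

\begin{proof}
Take independent random variables $N,r_1,r_2,\dots$ with $\PP(N=k)=2^{-k}$ for $k\ge1$ and $\PP(r_j=\pm1)=1/2$. Put $\varepsilon_\alpha:=r_{\alpha(N)}$. Each $\varepsilon_\alpha$ is a symmetric sign, and
\begin{equation}\label{eq:metric}
\PP(\varepsilon_\alpha\ne\varepsilon_\beta)=\sum_{k:\ \alpha(k)\ne\beta(k)}2^{-k-1}.
\end{equation}
The right side is a complete metric for the product topology of $\N^\N$.

Put $V_\alpha:=\varepsilon_\alpha(1+|f(\alpha)|)$. The map $\alpha\mapsto V_\alpha$ is continuous into $L^1$, since
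\[
\|V_\alpha-V_\beta\|_1\le\|f(\alpha)-f(\beta)\|_1+2\E\big[(1+|f(\alpha)|)\one_{\{\varepsilon_\alpha\ne\varepsilon_\beta\}}\big].
\]
As $1<\ell'<3$, there is a unique $\kappa_\alpha\in\R$ with $g(V_\alpha-\kappa_\alpha)=0$, and $|\kappa_\alpha-\kappa_\beta|\le3\|V_\alpha-V_\beta\|_1$. Set $W_\alpha:=V_\alpha-\kappa_\alpha$. Then $\alpha\mapsto W_\alpha$ is continuous. The identity $|W_\alpha+\kappa_\alpha|=1+|f(\alpha)|$ gives $L^\infty_{W_\alpha}=L^\infty_{f(\alpha)}$.

Suppose $W_{\alpha_n}\to W$ in probability. Since $V_\alpha$ has each sign with probability $1/2$, we have $\PP(|W_\alpha|\ge|\kappa_\alpha|)\ge1/2$. So $(\kappa_{\alpha_n})$ is bounded, and after passing to a subsequence it converges. Then $V_{\alpha_n}$ converges in probability, and so does $\varepsilon_{\alpha_n}=V_{\alpha_n}^{[1]}$. By \eqref{eq:metric}, $(\alpha_n)$ converges to some $\alpha$. Hence $W=W_\alpha$.
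\end{proof}

\subsection{Completion of the Proof}

The implication (2) $\Rightarrow$ (1) is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:class}: (1) $\Rightarrow$ (3)]
Property (a) is immediate from the definition of $\D(\varphi_0)$.

For (b), fix $c\in I$. The function $p_c$ is lower semicontinuous on $L^0$ by Fatou's lemma, and $X\mapsto X^{[n]}$ is continuous. By Lemmas~\ref{lem:M}(3) and~\ref{lem:conv}, $M=\{X:p_c(X-X^{[n]})\to0\}$, so $M$ is Borel. For $d\in I$, the function $\gamma_d$ is the pointwise limit on $M$ of the continuous functions $X\mapsto\gamma_d(X^{[n]})$. So $S$ is Borel by \eqref{eq:S} and Lemma~\ref{lem:gauge}(3). By \eqref{eq:D}, the complement of $\D$ is the first projection of the Borel set
\[
\bigcup_m\big\{(Y,X)\in L^0\times L^0:\ |X|\le m(1+|Y|),\ X\notin M\setminus S\big\}.
\]
It is therefore analytic.

For (c), let $(Z_j)$ be a dense sequence in $K_c$ and put $dQ/d\PP:=\sum_j2^{-j}|Z_j|$. Then $\int|X|\,dQ\le p_c(X)<\infty$ for $X\in M$. Let $\Omega_0:=\{dQ/d\PP>0\}$. By Lemma~\ref{lem:conv}, all elements of all the sets $\dom\sigma_d$ vanish off $\Omega_0$. So membership in $M\setminus S$ depends only on the values on $\Omega_0$. Let $Y\in\D$ and $Y'=Y$ on $\Omega_0$. For $X\in L^\infty_{Y'}$ we have $X\one_{\Omega_0}\in L^\infty_Y\subset M\setminus S$, hence $X\in M\setminus S$. Thus $Y'\in\D$.
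\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}: (3) $\Rightarrow$ (2)]
First let $Q=\PP$, so that $L^\infty\subset\D\subset L^1$. If $\D=L^1$, take $\varphi_0(X)=\E[X^+]$. Here $L^1$ is a Lebesgue domain, and it contains all others because Lebesgue extensions are finite by Lemma~\ref{lem:basic}.

Otherwise $L^1\setminus\D$ is a nonempty analytic subset of the Banach space $L^1$. So it is the range of a continuous map $f:\N^\N\to L^1$. Let $F=\{W_\alpha\}$ be given by Lemma~\ref{lem:code}. Since no $f(\alpha)$ is bounded, $F\cap L^\infty=\emptyset$. Proposition~\ref{prop:F} yields a function $\varphi_0$ of the required type with
\[
\D(\varphi_0)=\{Y\in L^1:\ L^\infty_Y\cap F=\emptyset\}.
\]
Now $W_\alpha\in L^\infty_Y$ if and only if $f(\alpha)\in L^\infty_Y$. Hence $\D(\varphi_0)=\{Y\in L^1:L^\infty_Y\subset\D\}$, which equals $\D$ by (a).

If $Q=0$, then $\D=L^0$, and we take $\varphi_0=0$. In the remaining case normalize $Q$ to a probability. It is atomless, and $L^1(Q)$ is separable. Let $\pi:L^0\to L^0(Q)$ be the canonical map and $\iota(\xi):=\xi\one_{\{dQ/d\PP>0\}}$ its right inverse. Both are lattice homomorphisms that preserve a.s.\ convergence, hence are continuous. The set $\D':=\iota^{-1}(\D)\subset L^1(Q)$ satisfies (a) and (b), and $\D=\pi^{-1}(\D')$ by (c).

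The first case gives $\psi_0$ on $L^\infty(Q)$ with $\D(\psi_0)=\D'$. Put $\varphi_0:=\psi_0\circ\pi$. A Lebesgue extension $(\psi,\mathcal Y)$ of $\psi_0$ yields the Lebesgue extension $(\psi\circ\pi,\pi^{-1}(\mathcal Y))$ of $\varphi_0$. A Lebesgue extension $(\varphi,\X)$ of $\varphi_0$ yields the Lebesgue extension $(\varphi\circ\iota,\pi(\X))$ of $\psi_0$. Therefore $\D(\varphi_0)=\pi^{-1}(\D')=\D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:op}}\label{sec:op}

All limits in this section are order limits. For a net and a limit in an ideal $E\subset L$, convergence in $E$ means convergence in $L$ together with eventual order boundedness in $E$. Since $E_0$ is order dense and $L$ is Archimedean, each $x\in L$ is the limit of a net $(x_\alpha)$ in $E_0$ with $|x_\alpha|\le|x|$. In $G$, a net converges if and only if it is eventually order bounded and its upper and lower limits agree.

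We may assume $T0=0$. Then $-Ty\le T(-y)\le\frac12T(-2y)$. For $k\ge1$, convexity gives $Tx-Ty\le\frac1k\big(T(y+k(x-y))-Ty\big)$, and therefore
\begin{equation}\label{eq:key}
Tx-Ty\le\frac1{2k}\Big(T(2k(x-y))+T(2y)+T(-2y)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
\textbf{Step 1: the domain.} Let $\widehat E$ be the set of $u\in L$ with the following property: $Tx_\alpha\to0$ for every net $(x_\alpha)$ in $E_0$ that tends to $0$ in $L$ and satisfies $|x_\alpha|\le k|u|$ for some $k\in\N$ and all $\alpha$. This set is solid and stable under scalar multiples. It contains every ideal on which $T$ has an order continuous extension, in particular $E_0$.

Let $u,v\in\widehat E$, and let $(x_\alpha)\subset E_0$ tend to $0$ in $L$, with $|x_\alpha|\le k|u+v|$. Put $y_\alpha:=(x_\alpha\wedge k|u|)\vee(-k|u|)$ and $z_\alpha:=x_\alpha-y_\alpha$. Then $|y_\alpha|\le|x_\alpha|\wedge k|u|$ and $|z_\alpha|\le|x_\alpha|\wedge k|v|$. The inequalities
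\[
-T(-2y_\alpha)-T(-2z_\alpha)\le2Tx_\alpha\le T(2y_\alpha)+T(2z_\alpha)
\]
give $Tx_\alpha\to0$. Thus $\widehat E$ is an ideal, and
\begin{equation}\label{eq:null}
x_\alpha\in E_0,\quad x_\alpha\to0\text{ in }\widehat E\quad\Longrightarrow\quad Tx_\alpha\to0.
\end{equation}

\noindent
\textbf{Step 2: the extension.} Let $(x_\alpha)$ and $(y_\beta)$ be nets in $E_0$ converging in $\widehat E$ to the same $x$. By \eqref{eq:null}, the double nets $T(\pm4(y_\beta-y_{\beta'}))$ tend to $0$. So there are $\beta_0$ and $b_0\in G$ with $T(\pm4(y_\beta-y_{\beta_0}))\le b_0$ for $\beta\ge\beta_0$. By convexity,
\[
T(2y_\beta)+T(-2y_\beta)\le b_0+\tfrac12\big(T(4y_{\beta_0})+T(-4y_{\beta_0})\big)=:b,\qquad\beta\ge\beta_0.
\]
By \eqref{eq:key} and \eqref{eq:null}, the double net $Tx_\alpha-Ty_\beta$ is, for each $k$, eventually below a net converging to $b/(2k)$. Exchanging the two nets gives a corresponding lower bound. As $G$ is Archimedean, $Tx_\alpha-Ty_\beta\to0$.

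Taking the two nets equal shows that $(Tx_\alpha)$ is eventually order bounded, with equal upper and lower limits. So $\widehat Tx:=\lim_\alpha Tx_\alpha$ exists, and it does not depend on the net. The map $\widehat T:\widehat E\to G$ extends $T$ and is convex by passage to the limit. Every order continuous extension of $T$ to an ideal is given by the same formula, so it is a restriction of $\widehat T$.

\smallskip\noindent
\textbf{Step 3: order continuity.} Let $D\subset\widehat E$ be downward directed with infimum $0$. Consider the pairs $(d,y)$ with $d\in D$, $y\in E_0$ and $|y|\le d$, directed by declaring $(d,y)\preceq(d',y')$ when $d'\le d$. The net $(d,y)\mapsto y$ tends to $0$ in $\widehat E$. By \eqref{eq:null}, there is a downward directed $H\subset G$ with infimum $0$ such that for each $w\in H$ some $d\in D$ satisfies
\[
|Ty|\le w\quad\text{for all }y\in E_0\text{ with }|y|\le d.
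\]
Approximating $x$ by elements of $E_0$ of modulus at most $|x|$, we obtain $|\widehat Tx|\le w$ whenever $|x|\le d$. So $\widehat T$ is order continuous at $0$.

Now let $x_\alpha\to x$ in $\widehat E$. Inequality \eqref{eq:key} holds for $\widehat T$. Applied to the pairs $(x_\alpha,x)$ and $(2x-x_\alpha,x)$, together with $\widehat Tx-\widehat Tx_\alpha\le\widehat T(2x-x_\alpha)-\widehat Tx$, it gives
\[
2k\,|\widehat Tx_\alpha-\widehat Tx|\le\big[\widehat T(2k(x_\alpha-x))\vee\widehat T(2k(x-x_\alpha))\big]+\widehat T(2x)+\widehat T(-2x).
\]
For each $k$ the bracket tends to $0$. Taking the upper limit in $\alpha$ and then letting $k\to\infty$ gives $\widehat Tx_\alpha\to\widehat Tx$.
\end{proof}

\section{Measures of Risk and Variability}\label{sec:risk}

We regard $X$ as a loss, so that risk measures are increasing.

\subsection{Non-Monotone Functions}

Theorem~\ref{thm:max} applies to every finite convex measure of variability with the Lebesgue property. In general it cannot be reduced to the monotone case by passing to a majorant.

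\begin{example}\label{ex:rad}
Let $(r_n)$ be independent symmetric signs and put $\varphi(X):=\sum_{n\ge1}\E[Xr_n]^{2n}$. For $X\in L^1$ we have $\E[Xr_n]\to0$, so the series converges uniformly on the $L^1$-ball of radius $1/2$ around $X$. Thus $\varphi$ is finite, convex and norm continuous on $L^1$, and its restriction to $L^\infty$ is Lebesgue. But $\varphi(2r_n)=4^n$. So $\varphi$ is unbounded on the order interval $[-2,2]$ and has no finite monotone majorant.
\end{example}

\subsection{Cash-Subadditive and Conditional Risk Measures}

\begin{corollary}
Let $\varphi_0:L^\infty\to\R$ be monotone, quasiconvex and Lebesgue, with $\varphi_0(X+t)\le\varphi_0(X)+t$ for $t\ge0$. Then $(\hat\varphi,M)$ is its maximum Lebesgue extension.
\end{corollary}

\begin{proof}
We have $\varphi_0(X)\le\varphi_0(Y+\|X-Y\|_\infty)\le\varphi_0(Y)+\|X-Y\|_\infty$, so Theorem~\ref{thm:max} applies.
\end{proof}

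\begin{corollary}
Let $\mathcal G\subset\mathcal F$ be a sub-$\sigma$-field. Let $T:L^\infty\to L^0(\mathcal G)$ be monotone and convex, and suppose that $TX_n\to TX$ a.s.\ whenever $X_n\to X$ boundedly and a.s. Then $T$ has a maximum order continuous $L^0(\mathcal G)$-valued extension to a solid subspace of $L^0$.
\end{corollary}

\begin{proof}
Let $X_\alpha\to X$ in order in $L^\infty$. A downward directed set with infimum $0$ in $L^\infty$ contains a sequence $Y_n\downarrow0$. So there is such a sequence with, for each $n$, eventually $|X_\alpha-X|\le Y_n$ and hence $|TX_\alpha-TX|\le T(X+Y_n)-T(X-Y_n)$. The right side decreases to $0$. Thus $T$ is order continuous, and Theorem~\ref{thm:op} applies.
\end{proof}

\subsection{The Law-Invariant Case}

Law invariance guarantees a lower semicontinuous extension to $L^1$ \cite{FiS}. It does not guarantee a maximum Lebesgue extension.

\begin{corollary}
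On every atomless probability space, Question~\ref{q} has a negative answer for some law-invariant $\varphi_0$.
\end{corollary}

\begin{proof}
Choose $W\in L^1\setminus L^\infty$ with $g(W)=0$, and let $F$ be the set of random variables with the law of $W$. This set is closed in $L^0$. Let $\varphi_0$ be given by Proposition~\ref{prop:F}. Writing $q_X$ for a quantile function of $X$, the Hardy--Littlewood inequality gives
\[
h(X)\le\int_0^1\ell'(q_W(t))\big(q_X(t)-q_W(t)\big)\,dt.
\]
Equality holds, because $X=q_X(U)$ for some uniform $U$, and $q_W(U)\in F$; see \cite[Appendix~A.3]{FS}. Hence $\varphi_0$ is law-invariant. Since $W\in M\setminus\D(\varphi_0)$, Theorem~\ref{thm:dich} shows that no maximum Lebesgue extension exists.
\end{proof}

\end{document}
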